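\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\Gal{{\rm Gal}}
\def\Disc{{\rm Disc}}
\def\ord{{\rm ord}}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Alternating extensions of $\Q$ with inertia groups of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq5$ with $n\not\equiv3\pmod4$, we construct totally real, tamely ramified Galois extensions of $\Q$ with group $A_n$ in which every ramification index is at most $2$. This answers a question of K\"onig, Neftin, and Sonn for these groups.

It follows that, for the same $n$, a positive proportion of real quadratic fields and of imaginary quadratic fields have an everywhere unramified $A_n$-extension. For general $n$, only $\gg X^{1/(n-1)}$ such fields of discriminant up to $X$ were known.

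We do not settle the case $n\equiv3\pmod4$, but there we raise the lower bound to $\gg X^{1/3}$.
\end{abstract}

\section{Introduction}

By Minkowski's theorem, the Galois group of a finite extension of $\Q$ is generated by its inertia groups. So a finite group that occurs over $\Q$ with all inertia groups of order at most $2$ must be generated by involutions. Does every group generated by involutions occur in this way, with tame ramification? This is the exponent-two case of a question of K\"onig, Neftin, and Sonn \cite{KNS}.

The answer is yes for $S_n$, because there are $S_n$-fields of squarefree discriminant \cite{Ked}. K\"onig, Rabayev, and Sonn \cite{KRS} treated $A_5$, ${\rm PSL}_2(7)$, and ${\rm PSL}_3(3)$, and several more nonsolvable groups are treated in \cite{KNS}. To our knowledge, no infinite family of alternating groups has been handled. The standard constructions of $A_n$-extensions do not apply: trinomials have branch cycles of large order, and those of Mestre's pencils \cite{Mes} are $3$-cycles. We prove:

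\begin{Theorem}\label{thm:main}
Let $n\geq5$ with $n\not\equiv3\pmod4$, and let $S$ be a finite set of primes. There is a totally real Galois extension $L/\Q$ with group $A_n$ that is unramified at the primes of $S$ and all of whose inertia groups have order at most $2$.
\end{Theorem}

If $2\in S$, then $L$ is tamely ramified. The bound $n\geq5$ is needed, since $A_3$ and $A_4$ are not generated by involutions.

Theorem \ref{thm:main} bears on an older problem: how many quadratic fields have an unramified $A_n$-extension? Uchida \cite{Uch} and Yamamoto \cite{Yo} showed that infinitely many do, if ramification at infinity is allowed. Yamamura \cite{Ya} controlled the infinite places for $n=5$. Kedlaya \cite[Corollary 1.4]{Ked} controlled them for all $n$, and found $\gg X^{1/(n-1)}$ such fields of discriminant at most $X$. This has remained the best bound for general $n$. Even when the extensions are counted with multiplicity, the known lower bounds for large $n$ have the shape $X^{1/2+O(1/n)}$; see Patil \cite{Pat} and the references there, and Bhargava \cite{Bha} for $n\leq5$. We obtain the true order of magnitude.

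\begin{Theorem}\label{thm:density}
Let $n\geq5$ with $n\not\equiv3\pmod4$. When real $($resp., imaginary$)$ quadratic fields are ordered by absolute discriminant, a positive proportion have a Galois extension with group $A_n$ that is unramified at all finite and infinite places. The same holds for any finite direct product of such groups.
\end{Theorem}

The $A_n$-extensions in Theorem \ref{thm:density} have group $A_n\times C_2$ over $\Q$, whereas those of Uchida, Yamamoto, and Kedlaya have group $S_n$. The passage from inertia of order two to unramified extensions of quadratic fields is a standard use of Abhyankar's lemma, as in \cite{KRS,KNS}.

We have not proved Theorems \ref{thm:main} and \ref{thm:density} when $n\equiv3\pmod4$. In that case our polynomials give an exponent that is independent of $n$.

\begin{Theorem}\label{thm:third}
Let $n\geq7$ with $n\equiv3\pmod4$. The number of real $($resp., imaginary$)$ quadratic fields $F$ with $|\Disc(F)|<X$ that have an $A_n$-extension unramified at all finite and infinite places is $\gg_n X^{1/3}$.
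\end{Theorem}

Theorems \ref{thm:main} and \ref{thm:density} come from specializing the polynomials in the next theorem. We call a polynomial over $\Q_v$ \emph{unramified} if it is separable and its splitting field is unramified over $\Q_v$. For $v=\infty$, this means that its roots are real and distinct.

\begin{Theorem}\label{thm:family}
Let $n\geq5$ with $n\not\equiv3\pmod4$. For some $r\in\{2,3\}$, there is a polynomial $P\in\Q[t_1,\ldots,t_r,x]$, homogeneous of degree $n$ and monic in $x$, such that:
\begin{itemize}
\item[{\rm (a)}] the Galois group of $P$ over $\Q(t_1,\ldots,t_r)$ is $A_n$;
\item[{\rm (b)}] the inertia group at each irreducible $\pi\in\Q[t_1,\ldots,t_r]$ has order at most $2$;
\item[{\rm (c)}] for each place $v$ of $\Q$, there is a point $t\in\Q_v^r$ for which $P(t,x)$ is unramified.
\end{itemize}
\end{Theorem}

\section{Outline of proof}

Let $k\in\{1,2\}$. The cover of the $T$-line defined by $x^n+T(x-a)^k$ has three branch points. The inertia is an $n$-cycle at $T=0$ and a transposition at one other finite point. The third point, $T=\infty$, is harmless as long as $T$ stays integral. The obstacle is the $n$-cycle.

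We remove it by a deformation, with a new parameter $b$, that replaces $x^n$ by a combination of Chebyshev polynomials. The point $T=0$ splits into two points $T=\pm2\rho$, and at each of them the inertia is an involution with at most two fixed points. One further finite branch point $T=\tau$ remains, with a transposition as inertia. These covers are analogues, for the multiplicative group, of the covers of the line that Frey and Kani \cite{FK} attach to genus two curves covering elliptic curves.

The Galois group of the deformed polynomial is $S_n$. To descend to $A_n$, we must make its discriminant a square without creating inertia of larger order. How to do this depends on which of the three involutions are odd.

\subsubsection*{Sketch of the construction for odd $n$}

If $n\equiv1\pmod4$, both involutions at $\pm2\rho$ are even. It then suffices to make $T-\tau$ a suitable multiple of a square. We take $k=2$, which lets us avoid ramification at $2$ when $n\equiv5\pmod8$.

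If $n\equiv3\pmod4$, all three involutions are odd. A square discriminant then amounts to an integral point on a curve of genus one, and our method stops. However, the discriminant is a product of three linear forms in $T$ up to squares, and a simple sieve gives Theorem \ref{thm:third}.

\subsubsection*{Sketch of the construction for even $n$}

Here exactly one of the points $\pm2\rho$, say $e$, carries an odd involution. We take $k=1$ and set $T=e+u(\tau-e)$ for a constant $u$. Then $(T-e)(T-\tau)$ is $u(u-1)$ times a square, and we choose $u$ to make the discriminant a square. The price is that roots of multiplicity $3$ or $4$ occur where $\tau=e$. A local calculation shows that the inertia there still has order at most $2$.

\subsubsection*{Organization of the paper}

In \S3 we define the deformation and find its discriminant, multiple roots, and Galois group. We prove parts (a) and (b) of Theorem \ref{thm:family} for odd $n$ in \S4 and for even $n$ in \S5. In \S6 we deduce Theorems \ref{thm:main}--\ref{thm:third}. The Appendix contains the local computations that prove part (c).

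\section{A Chebyshev deformation of trinomials}

Fix $k\in\{1,2\}$ and $n\geq5$, with $n$ odd if $k=2$. Put $m=n-k$. Primes on polynomials denote derivatives in $x$.

\subsection{The polynomials and their identities}

Let $\omega_1,\omega_2$ be the roots of $Y^2-xY+ab$, and put
\[
D_j=\omega_1^j+\omega_2^j,\qquad \ell=x-a-b,\qquad C=x^2-4ab=(\omega_1-\omega_2)^2,\qquad N=a^{n-2k}b^n.
\]
The $D_j$ are the Chebyshev (or Dickson) polynomials. We have
\begin{equation}\label{eq:basic}
(\omega_i-a)(\omega_i-b)=\omega_i\ell,\qquad(\omega_1-b)(\omega_2-b)=-b\ell.
\end{equation}
With $\Phi(Y)=Y^{n-2k}(Y-b)^{2k}$, define
\[
G=\Phi(\omega_1)+\Phi(\omega_2),\qquad W=\frac{\Phi(\omega_1)-\Phi(\omega_2)}{\omega_1-\omega_2},\qquad P=G+T\ell^k.
\]
The polynomials $G,W\in\Z[a,b,x]$ are homogeneous of degrees $n$ and $n-1$, and are monic in $x$. Finally, put
\[
\xi=a+b+\frac{k(a-b)}{m},\qquad\tau=-\frac{G(\xi)}{\ell(\xi)^k}.
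\]

\begin{lemma}\label{lem:id}
The function $\tau$ is a homogeneous polynomial of degree $m$ in $\Q[a,b]$, and
\begin{align}
G^2-CW^2&=4N\ell^{2k},\label{eq:pell}\\
\ell P'-kP=\ell G'-kG&=m(x-\xi)W,\label{eq:wron}\\
G(a+b)=(a-b)W(a+b)&=a^{n-2k}(a-b)^{2k}.\label{eq:pole}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $(\omega_i-b)^2=\omega_i\ell+(a-b)(\omega_i-b)$. So $G$ lies in the ideal $(\ell,a-b)^k$. As $\ell(\xi)=k(a-b)/m$, the first claim follows.

The left side of \eqref{eq:pell} is $4\Phi(\omega_1)\Phi(\omega_2)$, which equals $4N\ell^{2k}$ by \eqref{eq:basic}. At $x=a+b$ we have $\{\omega_1,\omega_2\}=\{a,b\}$, which gives \eqref{eq:pole}.

For \eqref{eq:wron}, let $\psi(Y)=Y^m(Y-b)^k(Y-a)^{-k}$, so that $\Phi(\omega_i)/\ell^k=\psi(\omega_i)$. The value of $Y\,d\log\psi/dY$ at either $\omega_i$ is $m-k(a-b)/\ell=m(x-\xi)/\ell$. Also $d\omega_1/dx=\omega_1/(\omega_1-\omega_2)$, and symmetrically for $\omega_2$. Hence $(G/\ell^k)'=m(x-\xi)W/\ell^{k+1}$.
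\end{proof}

When $k=1$, \eqref{eq:wron} gives $\tau=-G'(\xi)$. We will use three specializations, all immediate from the definitions:
\begin{align}
b=0:&\quad P=x^n+T(x-a)^k,&&\tau=-n^na^m/(k^km^m);\label{eq:b0}\\
a=0:&\quad P=(x-b)^k\bigl(x^{n-2k}(x-b)^k+T\bigr),&&\tau=-\xi^{n-2k}(\xi-b)^k;\label{eq:a0}\\
a=b:&\quad P=(x-2b)^k(D_m+T).\label{eq:ab}
\end{align}
In \eqref{eq:a0} we have $\xi=(n-2k)b/m$, so $\tau\neq0$ if $b\neq0$.

If $ab=1$ and $b\to0$, then $G$ tends to $D_n$, which has $n$ simple real roots. By homogeneity:
\begin{equation}\label{eq:real}
\text{$G$ has $n$ simple real roots if $a,b>0$ and $b/a$ is sufficiently small.}
\end{equation}

When $n$ is even (so $k=1$), write $h=n/2-1$ and $\rho=a^hb^{h+1}$, so that $\rho^2=N$. With $\phi_i=\omega_i^h(\omega_i-b)$, put $A=\phi_1+\phi_2$ and $B=(\phi_1-\phi_2)/(\omega_1-\omega_2)$. These are monic in $x$ of degrees $n/2$ and $n/2-1$. Since $\phi_1\phi_2=-\rho\ell$, we have
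\begin{equation}\label{eq:AB}
W=AB,\qquad P=A^2+(T+2\rho)\ell=CB^2+(T-2\rho)\ell.
\end{equation}

\subsection{The discriminant and the multiple roots}

\begin{proposition}\label{prop:disc}
The discriminant of $P$ with respect to $x$ is
\[
\Delta=(-1)^{n(n-1)/2+k(n-1)}\,k^km^m\,G(a+b)^{k-1}\,(T-\tau)\,\Pi,
\]
where $\Pi=(T^2-4N)^{(n-1)/2}$ for odd $n$, and $\Pi=(T+2\rho)^{n/2}(T-2\rho)^{n/2-1}$ for even $n$.
\end{proposition}

\begin{proof}
We work over an algebraic closure of $\Q(a,b)$, with $\rho^2=N$. By \eqref{eq:pell} and \eqref{eq:pole}, the monic polynomials $G\pm2\rho\ell^k$ are coprime and have product $CW^2$. If $n$ is odd, each is therefore a linear factor of $C$ times a square, and so accounts for $(n-1)/2$ roots of $W$. If $n$ is even, the roots of $W$ are distributed according to \eqref{eq:AB}. In both cases
\[
\prod_{W(w)=0}P(w)=\Pi\prod_{W(w)=0}\ell(w)^k=(-1)^{k(n-1)}W(a+b)^k\,\Pi.
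\]
Multiplying \eqref{eq:wron} over the roots $\theta$ of $P$ gives
\[
G(a+b)\prod_\theta P'(\theta)=m^nP(\xi)\prod_{W(w)=0}P(w).
\]
Now substitute $P(\xi)=(k(a-b)/m)^k(T-\tau)$ and use \eqref{eq:pole}.
\end{proof}

\begin{proposition}\label{prop:roots}
Let $a,b,T$ lie in an algebraically closed field of characteristic $0$, with $ab(a-b)\neq0$. Suppose that $\theta$ is a root of $P$ of multiplicity $\nu\geq3$. Then $\theta=\xi$, $T=\tau$, and $\tau^2=4N$. Moreover, either $\nu=4$ and $C(\xi)\neq0$, or $\nu=3$ and $\xi$ is a simple root of both $C$ and $W$.
\end{proposition}

\begin{proof}
By \eqref{eq:pole}, $\ell(\theta)\neq0$. So \eqref{eq:wron} gives $\nu-1=\ord_\theta(x-\xi)+\ord_\theta W$, and in particular $W(\theta)=0$. Then $T^2=4N$ by \eqref{eq:pell}, so $P\cdot(G-T\ell^k)=CW^2$. The second factor takes the nonzero value $-2T\ell(\theta)^k$ at $\theta$, so $\nu=\ord_\theta C+2\,\ord_\theta W$. Comparing the two formulas for $\nu$ gives
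\[
\ord_\theta C+\ord_\theta W=1+\ord_\theta(x-\xi).
\]
As $\nu\geq3$, this forces $\theta=\xi$ and $(\ord_\theta C,\ord_\theta W)=(0,2)$ or $(1,1)$. Finally, $P(\xi)=0$ means $T=\tau$.
\end{proof}

\subsection{The Galois group and inertia}

Call $(a,b)$ \emph{nondegenerate} if $ab(a-b)(\tau^2-4N)\neq0$. By \eqref{eq:b0}, $\tau^2-4N$ does not vanish at $(1,0)$, so the generic pair is nondegenerate.

\begin{proposition}\label{prop:Sn}
Let $(a,b)$ be a nondegenerate pair in an algebraically closed field $K$ of characteristic $0$. Then $P$ has Galois group $S_n$ over $K(T)$.
\end{proposition}

\begin{proof}
The group is transitive because $G$ and $\ell$ are coprime. At $T=\tau$, no root of $W$ is a root of $P$, by \eqref{eq:pell}. So by \eqref{eq:wron} the only multiple root of $P$ is the double root $\xi$, and the group contains a transposition.

The inertia at $T=\infty$ has cycle type $(m,k)$, so the group contains an $m$-cycle. A block that meets both the support of this cycle and its complement must contain the support, and is then everything because $m>n/2$. If there is no such block, the block size divides $\gcd(m,n)=1$. Hence the group is primitive. A primitive group containing a transposition is $S_n$.
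\end{proof}

For an irreducible $\pi\in\Q[t_1,\ldots,t_r]$, let $\cO_\pi\cong\kappa[[\pi]]$ be the completed strict henselization at $\pi$. Here $\kappa$ is an algebraic closure of the residue field. The inertia group of a polynomial at $\pi$ is its Galois group over $\kappa((\pi))$, and this field has only one quadratic extension. So the inertia group of a monic polynomial has order at most $2$ if the polynomial is a product of factors of degree at most $2$ over $\cO_\pi$. By Hensel's lemma, this holds if its reduction has no root of multiplicity at least $3$. The same criterion applies at an odd prime $p$.

\section{The construction for odd degrees}\label{sec:odd}

Let $n\equiv1\pmod4$, $k=2$, and $m=n-2$. Proposition \ref{prop:disc} reads
\begin{equation}\label{eq:discodd}
\Delta=4m^ma^{n-4}(a-b)^4(T-\tau)(T^2-4N)^{(n-1)/2}.
\end{equation}
We substitute
\begin{equation}\label{eq:Todd}
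T=\tau+ma^{n-4}y^2.
\end{equation}
Then $P\in\Q[a,b,y,x]$ is homogeneous of degree $n$ and monic in $x$.

\begin{proposition}\label{prop:odd}
This polynomial satisfies parts {\rm (a)} and {\rm (b)} of Theorem~\ref{thm:family}.
\end{proposition}

\begin{proof}
Since $m$ is odd and $(n-1)/2$ is even, $\Delta$ is a square in $\Q(a,b,y)$. Let $K$ be an algebraic closure of $\Q(a,b)$. The extension $K(y)/K(T)$ is quadratic, so by Proposition \ref{prop:Sn} the Galois group over $K(y)$ contains $A_n$. This proves (a).

For (b), we show that the reduction of $P$ modulo an irreducible $\pi\in\Q[a,b,y]$ has no root of multiplicity at least $3$. Below, $a,b,y,T$ denote their images in the residue field.

If $\pi\notin\Q[a,b]$, then $a$ and $b$ are algebraically independent. So $(a,b)$ is nondegenerate and Proposition \ref{prop:roots} applies.

If $\pi\in\Q[a,b]$, then $(a,b)\neq(0,0)$, and $y$ is transcendental over $\Q(a,b)$. Suppose that $a\neq0$. Then $T$ is also transcendental over $\Q(a,b)$. By \eqref{eq:discodd}, $P$ is separable unless $a=b$. In that case \eqref{eq:ab} shows that its only multiple root is the double root $2b$.

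Suppose finally that $a=0$. Then $T=\tau\neq0$, and \eqref{eq:a0} gives
\[
P=(x-b)^2\bigl(x^{n-4}(x-b)^2+\tau\bigr).
\]
The second factor does not vanish at $0$ or $b$, and its derivative is $mx^{n-5}(x-b)(x-\xi)$. So its only multiple root is the double root $\xi$.
\end{proof}

\section{The construction for even degrees}\label{sec:even}

Let $n\geq6$ be even, $k=1$, and $m=n-1$. Define
\[
(\eta,\,e,\,Q)=\begin{cases}(1,\;-2\rho,\;A^2)&\text{if }n\equiv2\pmod4,\\(-1,\;2\rho,\;CB^2)&\text{if }n\equiv0\pmod4.\end{cases}
\]
By \eqref{eq:AB} and Proposition \ref{prop:disc},
\begin{equation}\label{eq:disceven}
P=Q+(T-e)\ell,\qquad\Delta=\eta\,m^m(T-\tau)(T-e)^{d}(T+e)^{n-1-d},
\end{equation}
where $d\in\{n/2,\,n/2-1\}$ is odd. For $u\in\Q\setminus\{0,1\}$, we substitute
\begin{equation}\label{eq:Teven}
T=e+u(\tau-e).
\end{equation}
The result $P_u\in\Q[a,b,x]$ is homogeneous of degree $n$ and monic in $x$. Its discriminant is nonzero, as one sees by setting $b=0$. Since $T-\tau=(u-1)(\tau-e)$, the discriminant is $\eta\,m\,u(u-1)$ times a square in $\Q(a,b)$.

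\subsection{The inertia groups}

\begin{proposition}\label{prop:eveninertia}
For every $u\in\Q\setminus\{0,1\}$, the polynomial $P_u$ satisfies part {\rm (b)} of Theorem~\ref{thm:family}.
\end{proposition}

\begin{proof}
Let $\pi\in\Q[a,b]$ be irreducible, and write $\cO=\cO_\pi$.

If $\pi\mid ab$, then modulo $\pi$ we have $e=0$, $\tau\neq0$, and $T=u\tau$. So the reduction is separable by \eqref{eq:disceven}.

If $\pi\mid a-b$, then modulo $\pi$ we have $\rho=b^m$ and $\tau=-2b^m$. For $\eta=-1$ this gives $T=(2-4u)b^m$, and the reduction is again separable. For $\eta=1$ it gives $T=e$, and the reduction is $A^2=(x-2b)(D_m-2b^m)$, all of whose roots are double.

Now assume $\pi\nmid ab(a-b)$. By Proposition \ref{prop:roots}, we are done unless $T\equiv\tau\pmod\pi$ and the reduction has a root of multiplicity $\nu\in\{3,4\}$ at $\xi$. In that case $\tau\equiv e$ since $u\neq1$, so the reduction of $P_u$ is that of $Q$. Its other roots have multiplicity at most $2$. It remains to split the factor of $P_u$ of degree $\nu$ whose roots reduce to $\xi$.

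We work in $\cO[[x-\xi]]$, where $\ell$ is a unit. Put $R=Q/\ell=G/\ell+e$. Then $R(\xi)=e-\tau\neq0$, and $R'(\xi)=0$ by \eqref{eq:wron}. Moreover,
\begin{equation}\label{eq:local}
P_u/\ell=R(x)-uR(\xi).
\end{equation}

Suppose that $\nu=4$. Then $C$ is a unit, and every unit of $\cO[[x-\xi]]$ is a square. So $R=V^2$ for a power series $V$ of Weierstrass degree $2$. Thus \eqref{eq:local} is the product of the two series $V(x)\pm\sqrt u\,V(\xi)$, each of Weierstrass degree $2$. The quartic factor is therefore a product of two quadratics over $\cO$.

Suppose that $\nu=3$. Then $Q=CB^2$, and $C$ and $B$ have simple roots $c,f\in\cO$ congruent to $\xi$. So $R=(x-c)(x-f)^2U$ with $U$ a unit. From $R'(\xi)=0$ we get
\[
\frac1{\xi-c}+\frac2{\xi-f}\in\cO.
\]
With $\lambda=\xi-c$, it follows that $(\xi-f)/\lambda\equiv-2\pmod\pi$. Hence $\lambda^{-3}P_u(\xi+\lambda Y)$ lies in $\cO[Y]$, and it reduces to a nonzero constant times
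\[
(Y+1)(Y-2)^2-4u.
\]
The critical values of $(Y+1)(Y-2)^2$ are $0$ and $4$, so this cubic is separable. By Hensel's lemma, the cubic factor of $P_u$ splits over $\cO$.
\end{proof}

\subsection{The choice of $u$}\label{sec:u}

Let $\sigma$ be a new variable. If $n\equiv2\pmod4$, put
\[
u=\frac{m^m}{m^m-\sigma^2}.
\]
If $n\equiv0\pmod4$, put
\begin{equation}\label{eq:z}
u=\frac{2-z^m-z^{-m}}4,\qquad\text{where}\quad z=\frac{\sigma+\mu}{\sigma-\mu},\quad\mu=\sqrt{-m^{n-3}}.
\end{equation}
In both cases $u\in\Q(\sigma)$, and $\eta\,m\,u(u-1)$ is a square in $\Q(\sigma)$. In the second case this is because $u(u-1)=(z^m-z^{-m})^2/16$ and $z^m-z^{-m}\in\sqrt{-m}\,\Q(\sigma)$.

\begin{proposition}\label{prop:evengroup}
There is an integer $\sigma$ prime to $m$ for which $u\in\Q\setminus\{0,1\}$ and $P_u$ has Galois group $A_n$ over $\Q(a,b)$.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of $\Q(a,b)$, and keep $\sigma$ a variable. The extension $K(\sigma)$ of $K(u)=K(T)$ is Galois, with group of order $2$ or dihedral of order $2m$. By Proposition \ref{prop:Sn}, the group of $P_u$ over $K(\sigma)$ is a normal subgroup of $S_n$ with solvable quotient, so it contains $A_n$. The discriminant is a square in $\Q(a,b,\sigma)$, so the group over this field is $A_n$.

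By Hilbert's irreducibility theorem, the group stays $A_n$ at a set of points $(a,b,\sigma)\in\Z^3$ of density $1$ (see \cite[Chapter 3]{Ser}). Choose such a point with $\gcd(\sigma,m)=1$ and $u\neq0,1$. For this $\sigma$, the group over $\Q(a,b)$ lies in $A_n$ and has a specialization equal to $A_n$.
\end{proof}

We fix such a $\sigma$. Propositions \ref{prop:odd}, \ref{prop:eveninertia}, and \ref{prop:evengroup}, together with Propositions \ref{prop:locodd} and \ref{prop:loceven} of the Appendix, prove Theorem \ref{thm:family}.

\section{Proofs of the main results}

The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:family} is a multivariable form of the specialization arguments of \cite{Bec,KRS,KNS}. We use Ekedahl's sieve \cite{Eke} (see also \cite[Theorem 3.3]{Bha}) in the following form. \emph{If $g_1,g_2\in\Z[t_1,\ldots,t_r]$ are coprime over $\Q$, then the upper density of the $t\in\Z^r$ for which $g_1(t)$ and $g_2(t)$ have a common prime factor larger than $M$ tends to $0$ as $M\to\infty$.}

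\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P$ as in Theorem \ref{thm:family}. After rescaling $x$, we may assume that its coefficients lie in $\mathcal R=\Z[t_1,\ldots,t_r]$. Let $\widetilde{\mathcal R}$ be the integral closure of $\mathcal R$ in the splitting field of $P$. For a subgroup $H\subset A_n$, let $J_H\subset\widetilde{\mathcal R}$ be the ideal generated by all $\gamma w-w$ with $\gamma\in H$ and $w\in\widetilde{\mathcal R}$. Put
\[
\mathfrak a=\bigcap_{\#H>2}(J_H\cap\mathcal R).
\]
Suppose that an irreducible $\pi\in\Q[t_1,\ldots,t_r]$ divides every element of $\mathfrak a$. By lying-over, some prime of $\widetilde{\mathcal R}$ above $\pi$ then contains some $J_H$ with $\#H>2$. This puts $H$ in an inertia group at $\pi$, contrary to (b). Hence $\mathfrak a$ contains two polynomials $g_1,g_2$ that are coprime over $\Q$.

Let $t\in\Z^r$ be such that $P(t,x)$ is separable, and let $L_t$ be its splitting field. Extend evaluation at $t$ to a homomorphism $\varphi:\widetilde{\mathcal R}\to\overline\Z$. Any two such extensions differ by an element of $A_n$. So for each $s\in\Gal(\overline\Q/\Q)$ there is a $\gamma\in A_n$ with $s\circ\varphi=\varphi\circ\gamma$, and $\gamma$ permutes the roots as $s$ does. This embeds $\Gal(L_t/\Q)$ in $A_n$.

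Let $H$ be the image of the inertia group of a prime $\mathfrak P$ of $\overline\Z$ above $p$. Then $\varphi(J_H)\subset\mathfrak P$. Consequently, the inertia groups of $L_t$ at $p$ have order at most $2$ unless $p$ divides both $g_1(t)$ and $g_2(t)$.

The polynomials $g_1,g_2$ have $O(p^{r-2})$ common zeros modulo $p$. Enlarge $S$ so that for $p\notin S$ they have fewer than $p^r$. For each place $v$, the set of $t\in\Q_v^r$ for which $P(t,x)$ is unramified is nonempty by (c). It is open by Krasner's lemma, and it is stable under scaling by homogeneity. It therefore contains an open cone if $v=\infty$, and a congruence class in $\Z_p^r$ if $v=p$.

Consider the $t\in\Z^r$ that lie in this cone, lie in these congruence classes for $p\in S$, and satisfy $p\nmid\gcd(g_1(t),g_2(t))$ for $p\notin S$. If the last condition is imposed only for $p\leq M$, these $t$ have a density bounded away from $0$ independently of $M$. By Ekedahl's sieve, the full set has positive lower density. By (a) and Hilbert's irreducibility theorem, it contains a point $t$ with $\Gal(L_t/\Q)=A_n$. The field $L=L_t$ has the required properties.
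\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\Gamma=A_{n_1}\times\cdots\times A_{n_j}$, with each $n_i$ as in the theorem. Apply Theorem \ref{thm:main} repeatedly to get totally real $A_{n_i}$-extensions that are unramified at $2$ and have disjoint sets of ramified primes. They are linearly disjoint by Minkowski's theorem. Their compositum $L$ is a totally real, tame $\Gamma$-extension of $\Q$ with all ramification indices at most $2$.

Let $D$ be the product of the primes ramified in $L$, and let $F$ be any quadratic field with $D\mid\Disc(F)$. Since $\Gamma$ is perfect, $\Gal(LF/F)=\Gamma$. The extension $LF/F$ is unramified at the finite places by Abhyankar's lemma, and at the infinite places because $L$ is totally real. Such $F$ have density $\prod_{p\mid D}(p+1)^{-1}$ among the quadratic fields of either sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
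Take $k=1$, so that $m=n-1$ is even. Let $b=(6m)^2$ and $a=\alpha^2$ with $\alpha\equiv1\pmod{6m}$. Choose $\alpha$ so large that $(a,b)$ is nondegenerate and \eqref{eq:real} applies. Then $N=\rho^2$ for an integer $\rho$ divisible by $6m$. The number $c=-m^m\tau=m^mG'(\xi)$ is an integer congruent to $1$ modulo $m$, and Proposition \ref{prop:disc} gives
\[
\Delta(T)=-(m^mT+c)(T^2-4\rho^2)^{(n-1)/2}.
\]
For each prime $p$, some integer $T$ has $p\nmid\Delta(T)$. Indeed, $T=1$ works if $p\mid m$, and one of $T=\pm1$ works if $p=3$. For any other $p$, at most three residues are excluded.

We now choose a squarefree integer $M$ and a class $T_0$ modulo $M$ such that:
\begin{itemize}
\item[(i)] $M$ is divisible by the primes below $11$ and those dividing $m$, and $\gcd(\Delta(T_0),M)=1$;
\item[(ii)] for $p\nmid M$, the numbers $2\rho,-2\rho,\tau$ are distinct modulo $p$, and for no $T$ does $P$ have a root of multiplicity at least $3$ modulo $p$;
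\item[(iii)] for $T=T_0$, every factorization type of separable polynomials of degree $n$ is attained by $P$ modulo some prime dividing $M$.
\end{itemize}
Condition (ii) holds for all large $p$, by Proposition \ref{prop:roots} applied to the three roots of $\Delta$. For (iii), Proposition \ref{prop:Sn} and Hilbert's theorem give an integer $T_1$ for which $P$ has group $S_n$. Chebotarev's theorem then gives suitable large primes, at which we take $T_0\equiv T_1$.

Let $q\equiv1\pmod M$ be a large prime, and put $H=q^{2m}$. Replace $(a,b)$ by $(q^2a,q^2b)$. This multiplies $\rho$ and $c$ by $H$ and does not change $P$ modulo $M$. Fix a bounded open interval $I$. Consider the integers $T\in HI$ with $T\equiv T_0\pmod M$ and $q\nmid T$ for which
\begin{equation}\label{eq:three}
T-2\rho H,\qquad T+2\rho H,\qquad m^mT+cH
\end{equation}
are all squarefree. The numbers \eqref{eq:three} are prime to $Mq$, and they are pairwise coprime by (ii). The number of such $T$ is at least
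\[
\frac{|I|H}{M}\Bigl(1-\frac1q-\sum_{p\geq11}\frac3{p^2}\Bigr)-O(\sqrt H)\gg H.
\]

For each such $T$, the splitting field $L$ of $P$ has group $S_n$ by (iii). Its quadratic subfield is $F=\Q(\sqrt D)$, where $-D$ is the product of the numbers \eqref{eq:three}. A prime $p$ ramified in $L$ divides $D$. Its inertia group has order at most $2$ by (ii) and homogeneity, and $p$ ramifies in $F$ because $D$ is squarefree. So $L/F$ is an $A_n$-extension unramified at all finite places.

If $I$ is a small interval about $0$, then $L$ is totally real by \eqref{eq:real}. If $I$ lies far enough to the right, then $F$ is imaginary. In both cases $L/F$ is unramified at infinity.

Each $D$ comes from at most three values of $T$, and $|D|\ll H^3$. By the prime number theorem in progressions, for every large $X$ we can choose $q$ with $H^3\asymp X$ and $4|D|<X$. This gives $\gg X^{1/3}$ distinct fields $F$.
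\end{proof}

\appendix
\section{Unramified specializations at each place}

We prove part (c) of Theorem \ref{thm:family}. Note that a monic polynomial in $\Z_p[x]$ with unit discriminant is unramified.

\begin{proposition}\label{prop:locodd}
The polynomial of \S\ref{sec:odd} has an unramified specialization at every place $v$.
\end{proposition}

\begin{proof}
It suffices to find $(a,b,T)\in\Q_v^3$ such that $P$ is unramified and $\Delta$ is a square in $\Q_v$. Indeed, \eqref{eq:discodd} then shows that \eqref{eq:Todd} has a solution $y\in\Q_v$. For $v=\infty$, take $T=0$ and use \eqref{eq:real}. For $v=p$ there are three cases.

\medskip\noindent{\bf Case 1:} $p\mid m$. Here $p$ is odd. Take $(a,b,T)=(1,-1,0)$. Then $N=-1$ and $\xi=\ell(\xi)=4/m$, so \eqref{eq:discodd} gives $\Delta=2^{n+1}m^nG(4/m)$. Since $G$ is monic, $\Delta\equiv2^{n+1}4^n\pmod p$. So $\Delta$ is the square of a unit.

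\medskip\noindent{\bf Case 2:} $n$ is the square of a unit of $\Z_p$. Take $(a,b,T)=(p^{-3},0,p^6)$. Then $P=x^n+(p^3x-1)^2$ is congruent to $x^n+1$ modulo $p^3$. So $\Delta\equiv n^n\pmod{p^3}$, and $\Delta$ is the square of a unit.

\medskip\noindent{\bf Case 3:} $p\nmid m$, and $n$ is not the square of a unit of $\Z_p$. Take $(a,b)=(1,0)$ and $T=(1-n^n)/(4m^m)$. This $T$ is a unit. For odd $p$, the congruence $n^n\equiv1$ would make $n\equiv n^{n+1}$ a nonzero square modulo $p$. For $p=2$, we have $n^n\equiv n\equiv5\pmod8$. By \eqref{eq:b0} and \eqref{eq:discodd},
\[
\Delta=(4m^mT+n^n)T^{n-1}=T^{n-1},
\]
which is the square of a unit.
\end{proof}

\begin{proposition}\label{prop:loceven}
With $u$ chosen as in \S\ref{sec:u}, the polynomial $P_u$ has an unramified specialization at every place $v$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $m$th root of unity. Recall that $m$ is odd.

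\medskip\noindent{\bf Case 1:} $v=p$ divides $m$. We claim that $u/m^m$ is a $p$-adic unit. For $n\equiv2\pmod4$, this is clear from $\gcd(\sigma,m)=1$. For $n\equiv0\pmod4$, \eqref{eq:z} gives
\[
\ord_p(z-1)=\tfrac12(n-3)\,\ord_p(m)>1.
\]
Hence $\ord_p(z^m-1)=\ord_p(m)+\ord_p(z-1)=\frac12m\,\ord_p(m)$. As $u=-(z^m-1)^2/(4z^m)$, the claim follows.

Take $(a,b)=(1,0)$. Then $T=u\tau=-un^n/m^m$ is a unit, and so is $\Delta=\eta(m^mT+n^n)T^{n-1}$.

\medskip\noindent{\bf Case 2:} $v\nmid m$ and $n\equiv0\pmod4$. Take $(a,b)=(1,1)$. Then $T=2-4u=z^m+z^{-m}$. The polynomial $P_u=(x-2)(D_m+T)$ is separable by \eqref{eq:disceven}, and its roots are $2$ and the numbers $-(\zeta^jz+\zeta^{-j}z^{-1})$. These are real because $|z|=1$. They lie in $\Q(\zeta,\sqrt{-m})$, which is unramified at every $p\nmid m$ because $-m\equiv1\pmod4$.

\medskip\noindent{\bf Case 3:} $v\nmid m$ and $n\equiv2\pmod4$. Put $(E,c)=(\Q_p(\zeta),1)$ if $v=p$, and $(E,c)=(\R,-1)$ if $v=\infty$. Then $E/\Q_v$ is unramified.

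Take $(a,b)=(1+m\delta,1)$, so that $\ell(\xi)=\delta$. From $G=A^2-e\ell$ and the two formulas $\tau=-G(\xi)/\delta=-G'(\xi)$, we get
\[
\tau-e=-A(\xi)^2/\delta=-2A(\xi)A'(\xi).
\]
Hence $\tau-e=-4\delta A'(\xi)^2$, as an identity of polynomials in $\delta$. Now let $\delta=cu\epsilon^2$ with $\epsilon\in\Q_v^\times$ small. Then $P_u$ is separable, and
\[
P_u=A^2-cy^2\ell,\qquad y=2u\epsilon A'(\xi).
\]

At $\epsilon=0$ we have $A^2=(x-2)(D_m-2)$. So $A$ has the simple roots $2$ and $\theta_j=\zeta^{2j}+\zeta^{-2j}$ for $1\leq j\leq(n-2)/2$. In particular, $y\neq0$ for small $\epsilon\neq0$. Also, at $\epsilon=0$ the number $c\,\ell(\theta_j)=c(\zeta^j-\zeta^{-j})^2$ is a nonzero square in $E$.

By the implicit function theorem, for small $\epsilon$ each of the two equations $A=\pm y\sqrt{c\ell}$ has a solution in $E$ near $\theta_j$. These two solutions are distinct because $y\neq0$. So $P_u$ has $n-2$ roots in $E$. Its discriminant is a square, so the remaining two roots lie in $E$ as well.
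\end{proof}

\end{document}
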